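\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\sgn}{\operatorname{sign}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{A short proof of the decay of periodic entropy solutions to degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Panov's theorem that space-periodic entropy solutions of a degenerate parabolic equation with merely continuous flux converge to their mean value under the exact nonlinearity-diffusivity condition. The proof rests on one identity for the time-averaged joint distribution of the solution at two points.
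\end{abstract}

\section{Introduction}
Let $\R_+=(0,+\infty)$ and $\Pi=\R_+\times\R^n$. We study the Cauchy problem
\begin{equation}\label{eq}
u_t+\div_x(\varphi(u)-a(u)\nabla_x u)=0 \ \mbox{ in } \Pi, \qquad u(0,x)=u_0(x).
\end{equation}
The flux $\varphi:\R\to\R^n$ is only assumed to be continuous. The diffusion matrix has the form $a=b^\top b$ with $b\in L^\infty(\R,\R^{n\times n})$. It may degenerate in any way, and $a\equiv 0$ is allowed.

Let $A$ and $B$ be the primitives of $a$ and $b$ that vanish at $0$, and let $B_r$ be the $r$-th row of $B$. For a matrix field $H$ we write $D^2_x\cdot H=\sum_{i,j}\partial_{x_i}\partial_{x_j}H_{ij}$. For $g\in C^1(\R)$ and a continuous scalar, vector or matrix function $f$ we put
$$
T_g(f)(p)=g(p)f(p)-\int_0^p f(\lambda)g'(\lambda)\,d\lambda,
$$
so that $T_g(f)'=gf'$ when $f$ is Lipschitz. Solutions are understood in the sense of Chen and Perthame \cite{CP03}, in the form used in \cite{Pa20}.

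\begin{definition}\label{def}
An entropy solution of (\ref{eq}) is a function $u\in L^\infty(\Pi)$ such that

(i) $\div_x B_r(u)\in L^2_{loc}(\Pi)$ for $r=1,\ldots,n$;

(ii) $\div_x T_g(B_r)(u)=g(u)\div_x B_r(u)$ in $\D'(\Pi)$ for all $g\in C^1(\R)$ and all $r$;

(iii) every convex $\eta\in C^2(\R)$ satisfies, in $\D'(\Pi)$,
\begin{equation}\label{entr}
\eta(u)_t+\div_x T_{\eta'}(\varphi)(u)-D^2_x\cdot T_{\eta'}(A)(u)\le-\eta''(u)\sum_{r=1}^n(\div_x B_r(u))^2;
\end{equation}

(iv) $\esslim_{t\to0}u(t,\cdot)=u_0$ in $L^1_{loc}(\R^n)$.
\end{definition}

Let $u_0\in L^\infty(\R^n)$ be periodic with respect to a lattice $L$ of full rank. We give the torus $\T^n=\R^n/L$ the Lebesgue measure of total mass one, and denote the dual lattice and the mean value by
$$
L'=\{\xi\in\R^n \mid \xi\cdot z\in\Z \ \ \forall z\in L\}, \qquad I=\int_{\T^n}u_0(x)\,dx.
$$
Our aim is a new proof of the main theorem of \cite{Pa20}.

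\begin{theorem}[Panov]\label{thM}
Let $u$ be an entropy solution of (\ref{eq}) that is $L$-periodic in $x$. Suppose that the \textbf{nonlinearity-diffusivity condition} is satisfied: if $\xi\in L'\setminus\{0\}$, then $I$ has no neighborhood on which $\xi\cdot\varphi$ is affine and, at the same time, $a\xi\cdot\xi=0$ almost everywhere. Then
\begin{equation}\label{dec}
\esslim_{t\to+\infty}\int_{\T^n}|u(t,x)-I|\,dx=0.
\end{equation}
\end{theorem}

The condition cannot be weakened. As noted in \cite{Pa20}, if it fails for some $\xi$, then $I+\delta\sin 2\pi(\xi\cdot x-ct)$ is an entropy solution for a suitable $c$ and small $\delta>0$.

For conservation laws ($a\equiv0$), decay was obtained under various assumptions on the flux by Chen and Frid \cite{CF}, Debussche and Vovelle \cite{DV}, Dafermos \cite{Daf} and Panov \cite{Pa13}. This case of Theorem~\ref{thM} is proved in \cite{Pa16}, and the case $n=1$ in \cite{Pa18}. Chen and Perthame \cite{CP09} treated (\ref{eq}) by the kinetic formulation, assuming a locally Lipschitz flux and non-degeneracy on the whole range of the solution. The only proof of the full theorem that we know is the one in \cite{Pa20}. It adapts a basis of $L'$ to the flux, rescales the variables anisotropically, applies Murat's lemma, and then uses H-measures with continuous indices together with their localization principle.

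The proof below needs none of these tools, and it involves no strong limits of solutions. We consider the time-averaged distribution $\sigma$ of the triple
$$
(p,q,h)=(u(t,x),u(t,y),x-y).
$$
The product rule for two Fourier coefficients gives a linear identity for $\sigma$ (Proposition~\ref{pro}). We apply it to cut-offs taken at the maximum point of an explicit function. This shows that $h$ is uniformly distributed on the set $\{p>I>q\}$. On the other hand, the $L^1$-contraction makes this set unlikely when $h$ is small. So the set has measure zero, which gives (\ref{dec}).

Several ingredients have earlier sources. The use of cut-off functions, and the comparison of levels just above and just below $I$, come from \cite{Pa16,Pa20}. Finite total dissipation is combined with Fourier series in \cite{CP09}. Proposition~\ref{pro} is an analogue, for a single Fourier mode, of Tartar's commutation relation \cite{Ta} and of the K\'arm\'an--Howarth relation \cite{KH}. The measure $\sigma$ is an averaged version of the two-point correlation measures of \cite{FLM}. The facts in Section~\ref{sec2} are standard and are also the starting point of \cite{Pa20}; we prove them to keep the paper self-contained.

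\section{Basic properties of periodic entropy solutions}\label{sec2}
Let $u$ be a periodic entropy solution. After replacing $u$, $\varphi$, $b$ by $u-I$, $\varphi(\cdot+I)-\varphi(I)$, $b(\cdot+I)$, we may assume throughout that
$$
I=0,\qquad \varphi(0)=0,\qquad A(0)=0.
$$
Integrals in $x$, $y$, $h$ are taken over $\T^n$. The relations of Definition~\ref{def} hold in $\D'(\R_+\times\T^n)$: multiply a periodic test function by a nonnegative $\theta\in C_0^\infty(\R^n)$ with $\sum_{z\in L}\theta(x+z)=1$. We write
$$
\Lop(v)=v_t+\div_x\varphi(v)-D^2_x\cdot A(v),
$$
and we call $s_{\alpha,\beta}(p)=\max(\alpha,\min(\beta,p))$, where $\alpha<\beta$, a \emph{cut-off}.

\begin{lemma}\label{lem1}
{\rm (a)} For a.e. $t>0$ we have $\int u(t,x)\,dx=0$, and the limit $\ell=\esslim_{t\to+\infty}\int|u(t,x)|\,dx$ exists.

{\rm (b)} For every cut-off $s$, the distribution $\Lop(s(u))$ is a finite signed measure on $\R_+\times\T^n$.
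\end{lemma}

\begin{proof}
Taking $\eta(p)=\pm p$ in (\ref{entr}) gives $\Lop(u)=0$. Hence $\int u(t,x)\,dx$ is constant, and by (iv) it is zero.

Let $k\in\R$. Take $\eta$ that vanishes on $(-\infty,k]$ and for which $\eta''$ is a continuous probability density supported in $[k,k+\varepsilon]$. Up to an additive constant,
$$
T_{\eta'}(f)(p)=\int_\R f(\max(p,\lambda))\,\eta''(\lambda)\,d\lambda,
$$
and the same formula with $f(p)=p$ gives $\eta(p)$. For continuous $f$ this integral tends to $f(\max(p,k))$ locally uniformly as $\varepsilon\to0$. So (\ref{entr}) implies $\Lop(\max(u,k))\le0$, that is,
$$
\Lop(\max(u,k))=-\mu_k
$$
with a nonnegative Radon measure $\mu_k$. Integrating in $x$, we see that the bounded function $N_k(t)=\int\max(u(t,x),k)\,dx$ has derivative $-\mu_k(\,\cdot\times\T^n)$. Therefore $N_k$ is essentially nonincreasing and $\mu_k$ is finite. Since $\int|u(t,x)|\,dx=2N_0(t)$, part (a) follows.

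Finally, every function $f$ satisfies
$$
f(s_{\alpha,\beta}(p))=f(\max(p,\alpha))-f(\max(p,\beta))+f(\beta).
$$
Hence $\Lop(s_{\alpha,\beta}(u))=\mu_\beta-\mu_\alpha$, which proves (b).
\end{proof}

\begin{lemma}\label{lem2}
If $\rho\in C^\infty(\T^n)$ and $\rho\ge0$, then for a.e. $t>0$
$$
\iint|u(t,x)-u(t,y)|\,\rho(x-y)\,dxdy\le\iint|u_0(x)-u_0(y)|\,\rho(x-y)\,dxdy.
$$
\end{lemma}

This is the classical $L^1$-contraction \cite{Kr,CP03}, applied to $u$ and its translates and averaged against $\rho$. The flux in \cite{CP03} is locally Lipschitz, so in the Appendix we repeat the usual argument for a continuous flux.

\section{The two-point measure}\label{sec3}
Let $M=\|u\|_\infty$ and $K=[-M,M]^2\times\T^n$. Points of $K$ are written $(p,q,h)$. By the weak-$*$ sequential compactness of probability measures on $K$, there are times $t_j\to+\infty$ and a probability measure $\sigma$ on $K$ such that for all $F\in C(K)$
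\begin{equation}\label{sigma}
\int_K F\,d\sigma=\lim_{j\to\infty}\frac1{t_j}\int_0^{t_j}\!\!\iint F(u(t,x),u(t,y),x-y)\,dxdy\,dt.
\end{equation}
For $\xi\in L'$ we put $e_\xi(x)=e^{-2\pi i\xi\cdot x}$ and define the continuous functions
$$
\Psi_\xi(p)=2\pi i\,\xi\cdot\varphi(p)+4\pi^2A(p)\xi\cdot\xi,\qquad
W_\xi(p,q)=q\,\Psi_\xi(p)+p\,\overline{\Psi_\xi(q)}.
$$
Since $\Psi_\xi(0)=0$, the function $W_\xi$ vanishes on both coordinate axes.

\begin{proposition}\label{pro}
For every $\xi\in L'$ and any two cut-offs $s_1$, $s_2$,
\begin{equation}\label{key}
\int_K W_\xi(s_1(p),s_2(q))\,e_\xi(h)\,d\sigma=0.
\end{equation}
\end{proposition}

\begin{proof}
For $m=1,2$ consider the bounded functions
$$
X_m(t)=\int s_m(u(t,x))\,e_\xi(x)\,dx,\qquad Y_m(t)=\int\Psi_\xi(s_m(u(t,x)))\,e_\xi(x)\,dx.
$$
Integrating $\Lop(s_m(u))$ against $e_\xi(x)$ and using Lemma~\ref{lem1}(b), we find that $X_m'+Y_m=\gamma_m$ in $\D'(\R_+)$, where $\gamma_m$ is a finite complex measure. Put
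$$
Z_m(t)=X_m(t)+\gamma_m((t,+\infty)).
$$
Then $Z_m'=-Y_m$, so $Z_m$ agrees a.e. with a bounded Lipschitz function. Thus $Y_1\overline{Z_2}+Z_1\overline{Y_2}=-(Z_1\overline{Z_2})'$ is the derivative of a bounded Lipschitz function, and its mean over $(0,t_j)$ tends to zero. Since $Z_m(t)-X_m(t)\to0$ as $t\to+\infty$, the same is true of the mean of
$$
Y_1\overline{X_2}+X_1\overline{Y_2}=\iint W_\xi\bigl(s_1(u(t,x)),s_2(u(t,y))\bigr)\,e_\xi(x-y)\,dxdy.
$$
By (\ref{sigma}), this is (\ref{key}).
\end{proof}

\section{Proof of the decay property}\label{sec4}
From now on the nonlinearity-diffusivity condition is assumed. It is used only in the following lemma.

\begin{lemma}\label{lem3}
If $\xi\in L'\setminus\{0\}$ and $\delta>0$, then $W_\xi$ is not identically zero on the square $[0,\delta]\times[-\delta,0]$.
\end{lemma}

\begin{proof}
Suppose that it is. Dividing $W_\xi$ by $pq$ and separating the imaginary and real parts, we get for $-\delta\le q<0<p\le\delta$
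$$
\frac{\xi\cdot\varphi(p)}p=\frac{\xi\cdot\varphi(q)}q,\qquad
\frac1p\int_0^p a(\lambda)\xi\cdot\xi\,d\lambda+\frac1{|q|}\int_q^0a(\lambda)\xi\cdot\xi\,d\lambda=0.
$$
As $p$ and $q$ vary independently, the first equality shows that $\xi\cdot\varphi$ is linear on $[-\delta,\delta]$. As $a\ge0$, the second shows that $a\xi\cdot\xi=0$ a.e. on $[-\delta,\delta]$. This contradicts the condition.
\end{proof}

Let $Q=\{(p,q,h)\in K\mid p>0>q\}$. We now show that $h$ is uniformly distributed on $Q$.

\begin{lemma}\label{lem4}
For every $\rho\in C(\T^n)$,
\begin{equation}\label{unif}
\int_Q\rho(h)\,d\sigma=\sigma(Q)\int\rho(h)\,dh.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi\in L'\setminus\{0\}$. For $\delta>0$ let $(k,l)$ be a point where $|W_\xi|$ attains its maximum over $[0,\delta]\times[-\delta,0]$. By Lemma~\ref{lem3} we have $W_\xi(k,l)\ne0$, and hence $k>0>l$. Put
$$
V_\delta(p,q)=\frac{W_\xi(s_{0,k}(p),s_{l,0}(q))}{W_\xi(k,l)}.
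$$
This function has three properties:
\begin{itemize}
\item $|V_\delta|\le1$ everywhere, by the choice of $(k,l)$;
\item $V_\delta=0$ if $p\le0$ or $q\ge0$, because $W_\xi$ vanishes on the axes;
\item $V_\delta=1$ if $p\ge\delta$ and $q\le-\delta$, because the cut-offs then equal $k$ and $l$.
\end{itemize}
So $V_\delta$ converges pointwise and boundedly to the indicator function $\mathbf 1_Q$ as $\delta\to0$. By Proposition~\ref{pro}, $\int_KV_\delta(p,q)e_\xi(h)\,d\sigma=0$ for every $\delta$. Dominated convergence gives
$$
\int_Q e_\xi(h)\,d\sigma=0.
$$
Thus (\ref{unif}) holds for $\rho=e_\xi$ with $\xi\ne0$, and it is trivial for $\rho=1$. Trigonometric polynomials are dense in $C(\T^n)$, so it holds for all $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thM}]
Let $\rho$ be a smooth probability density on $\T^n$. Taking $F=f(p)\rho(h)$ in (\ref{sigma}) and integrating first in $y$, we obtain
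\begin{equation}\label{marg}
\int_K f(p)\rho(h)\,d\sigma=\int_K f(p)\,d\sigma
\end{equation}
for continuous $f$. Both sides are integrals of $f$ against finite measures on $[-M,M]$, so (\ref{marg}) extends to bounded Borel functions $f$. For every $\delta>0$ we have the pointwise inequality
$$
\mathbf 1_Q\le\mathbf 1_{\{0<p<\delta\}}+\frac{|p-q|}\delta.
$$
Integrate it against $\rho(h)\,d\sigma$. Use (\ref{unif}) on the left, (\ref{marg}) for the first term on the right, and (\ref{sigma}) with Lemma~\ref{lem2} for the second. This gives
$$
\sigma(Q)\le\sigma(\{0<p<\delta\})+\frac1\delta\iint|u_0(x)-u_0(y)|\,\rho(x-y)\,dxdy.
$$
When the support of $\rho$ shrinks to $0$, the last term tends to zero, since translations are continuous in $L^1(\T^n)$. Letting then $\delta\to0$, we conclude that $\sigma(Q)=0$.

Write $z^\pm=\max(\pm z,0)$. The continuous function $p^+q^-$ vanishes outside $Q$, and $\int u^+dx=\int u^-dx=\frac12\int|u|\,dx$ for a.e. $t$ by Lemma~\ref{lem1}(a). Hence
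$$
0=\int_Kp^+q^-\,d\sigma=\lim_{j\to\infty}\frac1{t_j}\int_0^{t_j}\left(\frac12\int|u(t,x)|\,dx\right)^2dt=\frac{\ell^2}4.
$$
So $\ell=0$, which is (\ref{dec}).
\end{proof}

\begin{remark}
Sections~\ref{sec3} and~\ref{sec4} use the equation only through Lemmas~\ref{lem1} and~\ref{lem2}. In particular, the chain rule (ii) and the dissipation term in (\ref{entr}) are needed only for the $L^1$-contraction.
\end{remark}

\appendix
\section{Appendix: the contraction estimate}
We prove Lemma~\ref{lem2} by Kruzhkov's doubling of variables \cite{Kr}, treating the diffusion as in \cite{CP03,BK}. Write $u=u(t,x)$ and $v=u(\tau,y)$. Let $\omega_\varepsilon$ be a smooth even probability density supported in $[-\varepsilon,\varepsilon]$, and let $\eta_\varepsilon$ be the even function with $\eta_\varepsilon(0)=0$ and $\eta_\varepsilon''=2\omega_\varepsilon$. For continuous $f$ put
$$
f_\varepsilon(p,q)=\int_q^p(f(p)-f(\lambda))\,\eta_\varepsilon''(\lambda-q)\,d\lambda,\qquad
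[f](p,q)=\sgn(p-q)(f(p)-f(q)).
$$
Then $f_\varepsilon(\cdot,q)$ differs from $T_{\eta_\varepsilon'(\cdot-q)}(f)$ by a constant. As $\varepsilon\to0$, it converges locally uniformly in $(p,q)$ to the symmetric function $[f]$.

Apply (\ref{entr}) in $(t,x)$ with the entropy $\eta_\varepsilon(\cdot-v)$, and in $(\tau,y)$ with the entropy $\eta_\varepsilon(\cdot-u)$. Add the results and use $\alpha^2+\beta^2\ge2\alpha\beta$. In $\D'((\R_+\times\T^n)^2)$ we obtain
\begin{multline}\label{dbl}
(\partial_t+\partial_\tau)\eta_\varepsilon(u-v)+\div_x\varphi_\varepsilon(u,v)+\div_y\varphi_\varepsilon(v,u)\\
-D_x^2\cdot A_\varepsilon(u,v)-D_y^2\cdot A_\varepsilon(v,u)
\le-2\eta_\varepsilon''(u-v)\sum_r\div_xB_r(u)\,\div_yB_r(v).
\end{multline}
By the chain rule (ii), applied first in $x$ and then in $y$, the right-hand side equals $-2\sum_{i,j}\partial_{x_i}\partial_{y_j}C^\varepsilon_{ij}(u,v)$, where
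$$
C^\varepsilon(p,q)=\int_0^p\!\int_0^q\eta_\varepsilon''(\lambda-\lambda')\,b^\top(\lambda)b(\lambda')\,d\lambda'd\lambda.
$$
These matrices are locally bounded, uniformly in $\varepsilon$. Mollifications converge in $L^2(\R)$, so $C^\varepsilon(p,q)$ tends to twice the integral of $a$ over the intersection of the segments joining $0$ to $p$ and $0$ to $q$. This limit equals
$$
[A](p,0)+[A](q,0)-[A](p,q).
$$
The first two terms are annihilated by $\partial_{x_i}\partial_{y_j}$. Since $A$ is symmetric, letting $\varepsilon\to0$ in (\ref{dbl}) gives
$$
(\partial_t+\partial_\tau)|u-v|+\sum_i\partial_i[\varphi_i](u,v)-\sum_{i,j}\partial_i\partial_j[A_{ij}](u,v)\le0,
\qquad \partial_i=\partial_{x_i}+\partial_{y_i}.
$$
Test this inequality with $\chi(t)\omega_\kappa(t-\tau)\rho(x-y)$, where $0\le\chi\in C_0^\infty(\R_+)$ and $\kappa>0$ is small. The spatial terms vanish because $\partial_i\rho(x-y)=0$. Letting $\kappa\to0$, we get $\int_0^\infty J(t)\chi'(t)\,dt\ge0$, where $J(t)$ is the left-hand side in Lemma~\ref{lem2}. Thus $J$ is essentially nonincreasing, and the lemma follows from the initial condition (iv). \qed

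\end{document}
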